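# Legendrian lines in $\mathbb P^3$ have maximal rank: a short proof using a ruled cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Løw, Pereira, Peters and Wold proved that $r$ general Legendrian lines in $\mathbb P^3$ impose the expected number of conditions on surfaces of degree $d$, unless $(r,d)=(7,4)$. We give a short proof that uses neither computer calculations nor nonreduced schemes. Placing $d+1$ lines on a ruled cubic surface lowers the degree by three and leaves an elementary problem about orthonormal frames in the plane.

## 1. Introduction

Equip $\mathbb C^4$ with the symplectic form
$$\omega(x,y)=x_1y_2-x_2y_1+x_3y_4-x_4y_3 .$$
A line in $\mathbb P^3$ is *Legendrian*, or *involutive*, if $\omega$ vanishes on the corresponding plane in $\mathbb C^4$.

**Theorem** ([LPPW, Theorem 5]). *Let $\Sigma$ be the union of $r$ general Legendrian lines, and let $d\ge0$. If $(r,d)\ne(7,4)$, the restriction map*
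$$H^0(\mathbb P^3,\mathcal O(d))\longrightarrow H^0(\Sigma,\mathcal O_\Sigma(d))$$
*has maximal rank.*

The exception is necessary: Todd [T] showed that any seven Legendrian lines lie on a quartic.

**Previous proofs.** For general lines with no Legendrian condition, maximal rank is due to Hartshorne and Hirschowitz [HH], who specialize lines into a quadric. Aladpoosh and Catalisano [AC], and Dumnicki et al. [D+] for $d\ge12$, specialize into a plane instead. All three proofs degenerate the lines to nonreduced schemes, and none treats Legendrian lines.

The only proof of the Theorem that I know is that of [LPPW], which adapts [HH]. It has three different inductive steps according to $d \bmod 3$, each subdivided by parity. One of them needs embedded points and an auxiliary statement about degenerate conics. Four cases, $(r,d)=(6,4),(8,4),(12,6),(15,7)$, are checked by computer.

**What is new.** We replace the quadric by a ruled cubic. This gives one reduction,
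$$(r,d)\longrightarrow(r-d-1,\ d-3),$$
whose dimension count is exact for every $d$. On the cubic, Legendrian lines become orthonormal frames in a plane, and these are handled by Lemma 1. The pair $(15,7)$ reduces to Todd's exception, so we treat it by hand. Only reduced lines and points occur.

The complete proof is in §§2–5. As by-products, §6 recovers Todd's theorem and the Hartshorne–Hirschowitz theorem in $\mathbb P^3$. We do not revisit the separate results of [LPPW] on the existence of symplectic completions and on planes in $\mathbb P^5$.

The strategy of restricting to a divisor and then dividing by its equation is the Horace method of Castelnuovo and Hirschowitz. The parametrization of the ruled cubic and the facts about self-polar triangles proved below are classical; see [Do].

**Conventions.** The Legendrian lines form a smooth quadric threefold $\mathcal L\subset\mathbb P^4$, on which $\mathrm{Sp}_4$ acts transitively. We use Kleiman's transversality theorem [K]: in a complex homogeneous space, a general translate of a smooth subvariety is transverse to any given smooth subvariety. For $\mathrm{Sp}_4$ acting on $\mathbb P^3$, it gives:

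> **(K)** A general Legendrian line misses any given curve, and meets any given reduced surface of degree $k$ in exactly $k$ distinct points.

Let $h(r,d)$ be the dimension of the space of forms of degree $d$ vanishing on $r$ general Legendrian lines, with $h(r,-1)=0$. By semicontinuity, any particular $r$ Legendrian lines give an upper bound for $h(r,d)$. Writing $x_+=\max(x,0)$, the Theorem says that
$$h(r,d)=\left(\tbinom{d+3}{3}-r(d+1)\right)_+ . \tag{1}$$
The inequality $\ge$ is automatic.

## 2. Frames in the plane

Fix a nondegenerate symmetric bilinear form on $\mathbb C^3$. A *frame*, or self-polar triangle, is a triple of distinct, pairwise orthogonal points of $\mathbb P^2$.

No vertex $p$ of a frame is isotropic. Otherwise the other two vertices would give nonzero orthogonal vectors in the nondegenerate one-dimensional space $p^\perp/p$. So frames come from orthonormal bases, and they form an irreducible variety, a single $\mathrm{SO}_3$-orbit.

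If $q(x)=x^{\mathsf T}Ax$ in orthonormal coordinates, then every orthonormal basis satisfies
$$q(p_1)+q(p_2)+q(p_3)=\operatorname{tr}A. \tag{2}$$

Let $g(n,m)$ be the dimension of the space of ternary forms of degree $m$ vanishing on $n$ general frames, and put $N_m=\binom{m+2}2$.

**Lemma 1.** *For $n,m\ge 0$ we have $g(n,m)=(N_m-3n)_+$, except that $g(2,2)=1$.*

*Proof.* We start with two observations.

(a) *A general orthogonal pair of points imposes two conditions on any space of forms of dimension at least two.*

Take independent forms $f_1,f_2$ in the space. If the claim failed, $f_1/f_2$ would take the same value at both points of a general orthogonal pair. It would then be constant on the general line $p^\perp$, hence constant, a contradiction.

(b) *Three general points lie on a smooth conic $C$ that contains infinitely many disjoint frames.*

Let $\lambda_1,\lambda_2,\lambda_3$ be equations of the sides of the triangle they span. By generality, the quadratic forms $\lambda_i\lambda_j$ have nonzero trace. So some combination $\alpha\lambda_2\lambda_3+\beta\lambda_1\lambda_3+\gamma\lambda_1\lambda_2$ with $\alpha\beta\gamma\neq0$ has trace zero. It defines a smooth conic $C$ through the three points.

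This conic is not the isotropic conic, so it has finitely many isotropic points. Hence a general $p\in C$ and a point $p'\in C\cap p^\perp$ are both nonisotropic, and they extend to a frame. By (2), the third vertex also lies on $C$. A frame in $C$ with vertex $p$ must be $\{p\}\cup(C\cap p^\perp)$, so different frames in $C$ are disjoint. This proves (b).

We now use induction on $m$. The cases $m=0,1$ are clear. For $m=2$, one frame imposes three conditions. A second imposes exactly two more, by (a) and (2), and a third removes the remaining conic.

Let $m\ge3$. Since $N_m\equiv0$ or $1\pmod 3$, it suffices to find $n=\lfloor N_m/3\rfloor$ frames imposing independent conditions. Indeed, fewer frames are then independent too, and one more general frame leaves no nonzero form. Write
$$2m+1=3a+b\quad\text{with } 1\le b\le3,\qquad c=n-a-b .$$
Then $3c+2b=3n-(2m+1)$ equals $N_{m-2}$ or $N_{m-2}-1$. This gives $c=0$ for $m=3,4$ and $c>0$ for $m\ge5$. In particular $(c,m-2)\ne(2,2)$.

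Take $b+c$ general frames. Remove one vertex $p_i$ from each of the first $b$, and call the remaining set $Z$. By induction and (a), the $3c+2b$ points of $Z$ impose independent conditions in degree $m-2$.

Choose a conic $C$ through $p_1,\dots,p_b$ as in (b). After slightly rotating the first $b$ frames about the $p_i$, and slightly moving the others, we may assume that $Z\cap C=\emptyset$. Finally, add $a$ disjoint frames in $C$ that avoid the $p_i$.

A form of degree $m$ vanishing on these $n$ frames has $3a+b=2m+1$ zeros on $C$. It is therefore the equation of $C$ times a form of degree $m-2$ vanishing on $Z$. So such forms span a space of dimension at most $N_{m-2}-(3c+2b)=N_m-3n$. ∎

## 3. The ruled cubic

Put
$$S=x_1^2x_4-x_2^2x_3,\qquad \varphi(u,v,w)=(uw,\ vw,\ u^2,\ v^2).$$
The map $\varphi$ parametrizes the irreducible cubic surface $S=0$, which we also call $S$. Every point of $S$ with $x_1x_2x_3\ne0$ is in its image: take $u=\sqrt{x_3}$, $w=x_1/u$ and $v=x_2/w$. The line $u=\tau v$ is mapped to the Legendrian line
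$$R_\tau=\big\langle(\tau,1,0,0),\ (0,0,\tau^2,1)\big\rangle\subset S .$$

The key identity, for $p=(u,v,w)$ and $p'=(u',v',w')$, is
$$\omega\big(\varphi(p),\varphi(p')\big)=(uv'-u'v)\,(uv'+u'v+ww'). \tag{3}$$
The second factor is a nondegenerate symmetric bilinear form. From now on, frames are taken with respect to it.

**Lemma 2.** *For a general frame $T$, the set $\varphi(T)$ consists of three distinct points of a Legendrian line $\ell(T)$. The rational map $T\mapsto\ell(T)\in\mathcal L$ is dominant.*

*Proof.* By (3), the image of any frame spans an $\omega$-isotropic subspace, which has dimension at most two. So $\ell(T)$ is defined on the open set of frames that map to three distinct points.

Conversely, by (K), a general Legendrian line $\ell$ meets $S$ in exactly three points $\varphi(p_1),\varphi(p_2),\varphi(p_3)$, all with $x_1x_2x_3\ne0$. No two lie on the same $R_\tau$, since $\ell\not\subset S$. So the first factor in (3) is nonzero for each pair, and the second must vanish. Thus $T=(p_1,p_2,p_3)$ is a frame with $\ell(T)=\ell$. ∎

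**Proposition 3.** *For $d\ge2$ and $n\ge0$,*
$$h(n+d+1,\ d)\ \le\ h(n,\ d-3)+g(n,\ d-2).$$

*Proof.* Choose $\tau_0,\dots,\tau_d$ with distinct squares. Let $F$ be a form of degree $d$ vanishing on $R_{\tau_0},\dots,R_{\tau_d}$. It vanishes at the $d+1$ points $(0,0,\tau_j^2,1)$, hence on the line $x_1=x_2=0$. So the form $F\circ\varphi$, of degree $2d$, vanishes on $w=0$ as well as on the lines $u=\tau_jv$. Therefore
$$F\circ\varphi=w\prod_{j=0}^d(u-\tau_jv)\cdot F^\flat,\qquad \deg F^\flat=d-2. \tag{4}$$

Now take general frames $T_1,\dots,T_n$. They avoid these $d+2$ lines, and by Lemma 2 the lines $\ell(T_i)$ are general. Consider the linear map $F\mapsto F^\flat$ on those $F$ that also vanish on every $\ell(T_i)$.

Each $F^\flat$ vanishes on the $T_i$, so the image has dimension at most $g(n,d-2)$. If $F^\flat=0$, then $F=SG$, where $G$ has degree $d-3$ and vanishes on every $\ell(T_i)$. So the kernel has dimension at most $h(n,d-3)$. ∎

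## 4. Fifteen lines

**Lemma 4.** *If $h(5,3)=0$, then $h(15,7)=0$.*

*Proof.* Let $X=Q_+\cup Q_-$, where $Q_\pm$ is the quadric $x_1x_2=\pm x_3x_4$. Identify each quadric with $\mathbb P^1\times\mathbb P^1$ by
$$P_+(s,t)=(1,\,st,\,t,\,s),\qquad P_-(s,t)=(1,\,-st,\,s,\,t).$$
Then
$$\omega\big(P_\pm(s,t),P_\pm(s',t')\big)=\pm(s'-s)(t+t'). \tag{5}$$
(This is a coordinate form of a theorem of Chasles, also used in [LPPW].) In particular, the lines $M_\pm(s)\subset Q_\pm$ obtained by fixing $s$ are Legendrian.

Ten of our fifteen lines will be $M_\pm(1),\dots,M_\pm(5)$. Let $V$ be the space of restrictions to $X$ of septics vanishing on these ten lines. Consider the following twenty points of $X$:

- on each of the four lines $M_\pm(5+j)$, $j=1,2$, the four points $t=0,\infty,j,-j$;
- the four points where a general Legendrian line $\ell$ meets $X$.

*Claim: an element $F\in V$ that vanishes at these twenty points is zero.*

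Let $e_1,\dots,e_4$ be the standard basis, and put $c_i=F(e_i)$. The points with $t=0,\infty$ show that the four polynomials
$$F(e_1+se_4),\qquad F(e_3+se_2),\qquad F(e_1+se_3),\qquad F(e_4-se_2)$$
vanish at $s=1,\dots,7$. So each is a scalar multiple of $\prod_{i=1}^7(s-i)$. Comparing constant terms with coefficients of $s^7$ gives, with $\kappa=-7!$,
$$c_1=\kappa c_4,\qquad c_3=\kappa c_2,\qquad c_1=\kappa c_3,\qquad c_4=-\kappa c_2 .$$
Thus $\kappa^2c_2=c_1=-\kappa^2c_2$. All the $c_i$ are therefore zero, and so are the four polynomials. This means that $F$ vanishes on the four lines of $Q_+\cap Q_-$, which on either quadric are $s=0,\infty$ and $t=0,\infty$.

On either quadric, $F$ has bidegree $(7,7)$ and vanishes on the seven lines $s=0,1,\dots,5,\infty$. Dividing by their equations leaves a binary form of degree seven in $t$. It vanishes at $t=0,\infty,\pm1,\pm2$. By (K), the line $\ell$ meets the quadric in two points that avoid all these values of $s$ and $t$. Their $t$-coordinates differ, since $\ell$ is not contained in the quadric. So the binary form has eight zeros, and the claim follows.

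The claim says that evaluation at twenty points is injective on $V$. This remains true if the points move slightly in $X$. Replace each $M_\pm(5+j)$ by the line joining
$$P_\pm(5+j,\ j)\quad\text{and}\quad P_\pm(5+j+\varepsilon,\ -j),$$
where $\varepsilon\neq0$ is small. This line is Legendrian by (5), and it meets $Q_\pm$ in exactly these two points. It meets $Q_\mp$ near the points $t=0,\infty$ of $M_\pm(5+j)$, because $M_\pm(5+j)$ crosses $Q_\mp$ transversally there.

Together with $\ell$, we now have five Legendrian lines, each meeting $X$ in four distinct points, such that no nonzero element of $V$ vanishes at all twenty points. This persists when the lines move slightly. Since $h(5,3)=0$, we may therefore assume that they lie on no cubic.

A septic vanishing on all fifteen lines then vanishes on $X$. So it is the equation of $X$ times a cubic vanishing on the last five lines, and it is zero. ∎

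## 5. Proof of the Theorem

We prove (1) by induction on $d$. The cases $d=0,1$ are clear, since two general Legendrian lines are skew.

Let $d\ge2$ and $r\ge d+1$, with $(r,d)\neq(7,4)$. If $(r,d)=(15,7)$, then $h(5,3)=0$ by induction, and Lemma 4 applies. Otherwise, put
$$n=r-d-1,\qquad \delta=\frac{d(d-1)}6-n=\frac{(d+2)(d+3)}6-r .$$
Since $(r,d)\neq(15,7)$, we have $(n,d-3)\ne(7,4)$. Since $(r,d)\neq(7,4)$, we have $(n,d-2)\ne(2,2)$. The induction hypothesis and Lemma 1 therefore give
$$h(n,d-3)=(d-2)\,\delta_+,\qquad g(n,d-2)=3\,\delta_+ ,$$
where the first equality reads $0=0$ if $d=2$. By Proposition 3,
$$h(r,d)\le(d+1)\,\delta_+=\left(\tbinom{d+3}3-r(d+1)\right)_+ .$$
This proves (1) for $r\ge d+1$.

For $r=d+1$ we have $\delta\ge0$, so the restriction map is surjective. It stays surjective when lines are removed, which covers $r\le d$. ∎

## 6. Two by-products

Neither result in this section was used above.

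**Corollary 5** (Todd). *Any seven Legendrian lines lie on a quartic. For seven general Legendrian lines, the quartic is unique.*

*Proof.* Proposition 3 gives $h(7,4)\le h(2,1)+g(2,2)=1$. It remains to prove existence, which is a closed condition on the lines.

First take five rulings $R_{\tau_j}$ with distinct $\tau_j^2$, and two general lines $\ell(T_1),\ell(T_2)$. The quartics $F$ containing the rulings form a space of dimension at least $35-25=10$. By (2), at most five linear conditions make the conic $F^\flat$ vanish on $T_1\cup T_2$. Then $F$ has three zeros on each $\ell(T_i)$, and four more conditions make it vanish on both lines. So these seven lines lie on a quartic.

Next, a general hyperplane section of $\mathcal L$ is cut out by a second alternating form. The pencil spanned by this form and $\omega$ has two degenerate members, which are $dx_1\wedge dx_2$ and $dx_3\wedge dx_4$ in suitable symplectic coordinates. The section is therefore the $\mathbb P^1\times\mathbb P^1$ of lines meeting both $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$. Five general points of $\mathbb P^1\times\mathbb P^1$ are general points on the graph of a degree two map. The group $\mathrm{SL}_2\times \mathrm{SL}_2\subset\mathrm{Sp}_4$ transforms that map into $\tau\mapsto\tau^2$, and so transforms the five lines into rulings $R_{\tau_j}$. By closedness, seven Legendrian lines lie on a quartic whenever five of them belong to such a hyperplane section.

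Finally, fix six general Legendrian lines, and let $W$ be the five-dimensional space of quartics containing them. Let $\Lambda$ be the tautological rank two bundle on $\mathcal L$. Restriction to a seventh line is a map $W\otimes\mathcal O_{\mathcal L}\to\operatorname{Sym}^4\Lambda^*$, whose determinant is a section of $\mathcal O_{\mathcal L}(10)$. By the previous paragraph, it vanishes on the $\binom64=15$ distinct hyperplane sections spanned by four of the six points of $\mathcal L$. Since $15>10$, it vanishes identically. ∎

**Corollary 6** (Hartshorne–Hirschowitz). *A union of $r$ general lines in $\mathbb P^3$ has maximal rank in every degree $d$.*

*Proof.* By the Theorem and semicontinuity, only $(r,d)=(7,4)$ remains. Take $R_2,\dots,R_6$ and the two skew lines
$$L_\lambda=\{x_3=\lambda x_2,\ x_4=\lambda x_1\}\not\subset S,\qquad\lambda=1,2 .$$
The line $L_\lambda$ contains the images under $\varphi$ of the three points $(\lambda\zeta,\lambda\zeta^2,1)$ with $\zeta^3=1$. These points avoid the linear factors in (4), and the conics through them are spanned by
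$$uv-\lambda^2w^2,\qquad u^2-\lambda vw,\qquad v^2-\lambda uw .$$
The spaces for $\lambda=1$ and $\lambda=2$ meet only in zero. So a quartic $F$ containing the seven lines has $F^\flat=0$. It is then $S$ times a linear form vanishing on two skew lines, and hence $F=0$. ∎
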